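\documentclass[12pt]{article}
\usepackage{latexsym, amssymb, amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\II}{\mathcal I}
\newcommand{\NN}{\mathcal N}

\begin{document}
\title{\textbf{Special linear series on curves\\ of prescribed $p$-rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we construct families, of the expected dimension, of curves that have prescribed $p$-rank and carry a linear series with very negative Brill--Noether number. The ground field $\Bbbk$ is algebraically closed of arbitrary characteristic $p>0$.

Let $\GG^r_{g,d}$ be the stack of pairs $(C,\ell)$, where $C$ is a smooth curve of genus $g$ and $\ell$ is a $\mathfrak g^r_d$ on $C$, and let $\pi:\GG^r_{g,d}\to\MM_g$ forget $\ell$. Each component of $\GG^r_{g,d}$ has dimension at least $3g-3+\rho$, where
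$$\rho=\rho(g,r,d)=g-(r+1)(g-d+r).$$
The $p$-{\sl rank} of $C$ is the integer $f\in[0,g]$ such that the Jacobian of $C$ has $p^f$ points killed by $p$. The curves of $p$-rank at most $f$ form a closed substack of $\MM_g$ of pure codimension $g-f$ (cf. [FvdG]), whose preimage under $\pi$ we denote by $\GG^{r,f}_{g,d}$. If having a $\mathfrak g^r_d$ and having small $p$-rank were independent conditions, $\GG^{r,f}_{g,d}$ would have dimension $2g-3+f+\rho$.

\medskip
\noindent\textbf{Definition.} Suppose $\rho\leq 0$. An irreducible component $V$ of $\GG^{r,f}_{g,d}$ is {\sl expected} if its general curve has $p$-rank exactly $f$ and
$$\dim V=\dim\pi(V)=2g-3+f+\rho .$$

At a general point of such a component the series $\ell$ is isolated in $G^r_d(C)$, so it is complete and base point free. Expected components can exist for all $p$-ranks only if $\rho\geq -2g+3$. We prove that this necessary condition is asymptotically sufficient.

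\begin{thm}
For every $r\geq 3$ there is a constant $c_r$, independent of $p$, with the following property. If $g\geq 2$ and
$$-2g+c_r\sqrt g\ \leq\ \rho(g,r,d)\ \leq\ 0,$$
then there is a chain $V_0\subset V_1\subset\dots\subset V_g$ in which $V_f$ is an expected component of $\GG^{r,f}_{g,d}$ for each $f$.
\end{thm}

Since $2g+\rho=(r+1)(d-r)-(r-2)g$, the theorem produces curves of $p$-rank zero for which $g/d$ tends to $(r+1)/(r-2)$, the largest ratio that the parameter count allows.

The two conditions have mostly been studied separately. In characteristic zero, components of $\GG^r_{g,d}$ with the expected dimension and number of moduli were found by Sernesi [Se] for $-\rho\leq (g-r-1)/r$, and by Lopez [Lo] for $-\rho\leq(2-\frac{6}{r+3})g-O_r(1)$. Pflueger [Pf] obtained components of the expected dimension for $-\rho\leq g-3$ and for $-\rho\leq C_rg-O(g^{5/6})$, where $C_r\to 3$ as $r\to\infty$. These results carry no information about $p$-ranks. In characteristic $p$, the case $(r,d)=(1,2)$ was settled by Glass and Pries [GP] for odd $p$ and by Pries and Zhu [PZ] for $p=2$:

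\begin{prop}
For $g\geq 2$ and $0\leq f\leq g$, the hyperelliptic curves of genus $g$ and $p$-rank $f$ form a nonempty locus of pure dimension $g-1+f$.
\end{prop}

We know of no earlier result of this kind for $r\geq 3$ and $\rho<0$.

The proof has two parts. The first is an induction which attaches a supersingular elliptic curve and smooths the union, keeping both the linear series and $p$-rank zero. The elliptic step is due to Eisenbud and Harris [EH2] and, with torsion, to Pflueger [Pf]; smoothing inside the intersection of two special loci is used for two Brill--Noether loci in [Fa]. Every node contributes a smoothing parameter, so this induction alone stays far from $\rho=-2g$. The second and main part supplies initial curves of $p$-rank zero with only $O(\sqrt g)$ moduli. They lie on a determinantal rational surface, chosen so that {\sl every} smooth curve in a certain linear system has an unobstructed map to $\PP^r$ and a surjective Petri map. It then suffices to find a smooth member of $p$-rank zero.

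\section{The $p$-rank in families and limit linear series}

For a projective curve $X$, possibly reducible or nonreduced, over an algebraically closed field of characteristic $p$, put $\sigma(X)=\dim H^1_{\text{\'et}}(X,\mathbb F_p)$. By Artin--Schreier theory, Frobenius has $p^{\sigma(X)}$ fixed vectors in $H^1(X,\OO_X)$, and it is nilpotent exactly when $\sigma(X)=0$. We use the following standard facts. The number $\sigma$ is invariant under universal homeomorphisms, and it is the $p$-rank when $X$ is smooth. For nodal $X$ it is the sum of the $p$-ranks of the normalized components and the first Betti number of the dual graph. If $\sigma(X)=0$, the normalization of every component of $X_{\rm red}$ has $p$-rank zero; if in addition $X$ is integral, all its singular points are unibranch.

The next statement is the purity of the $p$-rank (cf. [Oo]). We recall its well-known proof, as we need it for nonreduced curves.

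\begin{prop}\label{purity}
Consider a flat projective family of curves with $h^0(\OO)=1$ over an irreducible variety $W$, and let $s$ be the generic value of $\sigma$. Then $\sigma\leq s$ everywhere, and $\{\sigma<s\}$ is closed and either empty or of pure codimension one. Consequently $\{\sigma=0\}$ is closed, and its components have codimension at most $s$.
\end{prop}
{\sl Proof.} We may assume $W$ normal and affine. The spaces $H^1(\OO)$ form a vector bundle, in which the Frobenius-fixed vectors form an affine \'etale $W$-scheme $\Phi$ with $p^\sigma$ points in each geometric fibre. By Zariski's Main Theorem, $\Phi$ is a dense open subset of the normalization $\overline\Phi$ of $W$ in $\Phi$. Since $W$ is normal, the geometric fibres of $\overline\Phi$ have at most $p^s$ points. Hence $\{\sigma<s\}$ is the image of $\overline\Phi\setminus\Phi$, which has pure codimension one because $\Phi$ is affine. The last assertion follows by induction on $s$. \hfill $\Box$

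\medskip
Let $Q=\PP^1\times\PP^1$, with affine coordinates $(t,y)$. The sections of $\OO(n,k)$ are the polynomials of degree at most $n$ in $t$ and at most $k$ in $y$. The {\sl boundary} of $Q$ is the union of the four lines complementary to the torus $\mathbb G_m^2$. We now bound the dimension of families of curves of $p$-rank zero on $Q$, independently of their genus. The argument adapts Tyomkin's tropical proof of Zariski's dimension bound [Ty] and uses the moments of tropical edges (cf. [Mi]).

\begin{prop}\label{bound}
Let $T\subseteq|\OO(n,k)|$ be irreducible and locally closed. Assume that its geometric generic member is integral, meets the torus, and has a normalization of $p$-rank zero with $\nu$ points over the boundary. Then
$$\dim T\leq \nu-1\leq 2n+2k-1.$$
\end{prop}
{\sl Proof.} The second inequality holds because the curve has intersection number $2n+2k$ with the boundary. Put $s=\dim T$. After shrinking $T$, the variety $J\subseteq T\times(\mathbb G_m^2)^s$ of curves together with $s$ points on them is irreducible of dimension $2s$. Passing through a general point lowers by one the dimension of any closed subset of $|\OO(n,k)|$. Applying this to $\overline T$ and $\overline T\setminus T$, we see that $J$ dominates $(\mathbb G_m^2)^s$. Thus $\Bbbk(J)$ is a finite extension of $\Bbbk(t_1,y_1,\dots,t_s,y_s)$.

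Give the latter field a real valuation, trivial on $\Bbbk$, for which the values of the $2s$ variables are linearly independent over $\mathbb Q$. Embed $\Bbbk(J)$ in a complete algebraically closed valued extension $K$ of this field. We obtain a smooth curve $X$ over $K$ of $p$-rank zero, with a map to $Q$ whose image contains the points $(t_i,y_i)$. Take a semistable model of $X$ in which the $\nu$ boundary points reduce to distinct smooth points. Frobenius is nilpotent on the free module $H^1(\OO)$ of the model, hence on that of the special fibre, so the dual graph is a tree. Let $\Sigma$ be the skeleton, that is, this tree with one ray attached for each boundary point.

By the slope formula [BPR, Theorem 5.15], the map $({\rm val}\,t,{\rm val}\,y)$ factors through a continuous map $h:\Sigma\to\mathbb R^2$ which is affine, with derivative $v_\varepsilon\in\mathbb Z^2$, along each oriented edge or ray $\varepsilon$. Moreover the outgoing derivatives at each vertex add up to zero. The {\sl moment} $\det(h(x),v_\varepsilon)$ does not depend on $x\in\varepsilon$, so the outgoing moments at each vertex add up to zero as well. Since $\Sigma$ is a tree, every moment is an integral combination of the moments of the $\nu$ outward rays, and these have sum zero. The moments therefore span a $\mathbb Q$-vector space of dimension at most $\nu-1$.

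On the other hand $h$ is not constant, so each point $\xi_i=({\rm val}\,t_i,{\rm val}\,y_i)$ lies on the image of a closed edge or ray with derivative $v_i\neq 0$. The $s$ moments $\det(\xi_i,v_i)$ are linearly independent over $\mathbb Q$. Hence $s\leq\nu-1$. \hfill $\Box$

\medskip
Finally we recall what we need about limit linear series. For a sequence $a=(a_0<\dots<a_r)$ in $[0,d]$ put $w(a)=\sum_i(a_i-i)$. Let $C\cup E$ be a union of two smooth curves meeting at one node. A {\sl refined limit} $\mathfrak g^r_d$ on it consists of a $\mathfrak g^r_d$ on each component, such that the two vanishing sequences at the node satisfy $a^C_i+a^E_{r-i}=d$ for all $i$. These sequences are locally constant in families of refined series. The following is [EH1, Theorem 3.3]; for arbitrary characteristic see [Os, Theorem 5.3 and Sections 3, 6].

\begin{prop}\label{lls}
Let $(X,v)$ be a stable pointed curve of genus $g$ with two smooth components and one node, and fix a sequence $b$. Over a suitable \'etale neighbourhood $B$ of $(X,v)$ in $\overline{\MM}_{g,1}$ there is a $B$-scheme $G$ of finite type which parametrizes $\mathfrak g^r_d$'s on the smooth fibres and refined limit $\mathfrak g^r_d$'s on the singular fibres, with vanishing sequence at least $b$ at the marked point. The locus where this sequence equals $b$ is open, and every component of $G$ has dimension at least $3g-2+\rho(g,r,d)-w(b)$.
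\end{prop}

\section{Existence of expected components of $\GG^{r,f}_{g,d}$}

From now on $r\geq 3$ is fixed. For $g\geq 1$, let $\GG_{g,d}(a)$ be the stack of triples $(C,x,\ell)$, where $(C,x)\in\MM_{g,1}$ and $\ell$ is a $\mathfrak g^r_d$ with vanishing sequence at least $a$ at $x$. The expected dimension of its $p$-rank zero locus is
$$\chi(g,d,a)=2g-2+\rho(g,r,d)-w(a).$$
We call $(g,d,a)$ {\sl good} if $\GG_{g,d}(a)$ has a point $(C,x,\ell)$ such that:
\begin{itemize}
\item $C$ has $p$-rank zero and $\ell$ has vanishing sequence exactly $a$ at $x$;
\item the point is isolated in its fibre over $\MM_{g,1}$;
\item the $p$-rank zero locus of $\GG_{g,d}(a)$ has dimension at most $\chi(g,d,a)$ at the point.
\end{itemize}
Adding a base point at $x$ shows that $(g,d,a)$ is good if and only if $(g,d+1,(a_i+1)_i)$ is good. Our induction step is the following.

\begin{prop}\label{step}
Let $(g,d,a)$ be good and let $I\subseteq\{0,\dots,r\}$. Put $b_i=a_i+1$ for $i\in I$ and $b_i=a_i$ otherwise, and assume that $b$ is strictly increasing. Suppose that either

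{\rm (i)} $I$ has one element, or

{\rm (ii)} $I=\{0,r\}$ and $p$ does not divide $a_r-a_0$.

\noindent Then $(g+1,d+1,b)$ is good.
\end{prop}
{\sl Proof.} Let $(C,x,\ell)$ be as in the definition, and write $\chi=\chi(g,d,a)$. Then
$$\chi':=\chi(g+1,d+1,b)=\chi+3-|I|.$$
Take a supersingular elliptic curve $E$ and points $u,v\in E$. In case (i) we require that $u-v$ is not killed by any integer in $[1,d+1]$; in case (ii), that it has order exactly $a_r-a_0$. Gluing $x$ to $u$ gives a stable pointed curve $(X,v)$ with $\sigma(X)=0$.

Let $j=\min I$ and $L=\OO_E\bigl((d-a_j)u+(a_j+1)v\bigr)$. For $i\in I$, the bundle $L$ has a section $s_i$ with divisor $(d-a_i)u+b_iv$. For $i\notin I$ it has a section $s_i$, unique up to scalars, with divisor $(d-a_i)u+b_iv+w_i$ for some point $w_i$. We have $w_i=v$ only if $a_i-a_j$ kills $u-v$, and $w_i=u$ only if $a_i-a_j-1$ does. Neither happens. Indeed both integers are nonzero, because $a$ and $b$ are strictly increasing, and in case (ii) they lie strictly between $0$ and $a_r-a_0$. So the $s_i$ span a series $\ell_E$ with vanishing orders $d-a_i$ at $u$ and $b_i$ at $v$. The pair $(\ell+x,\ell_E)$ is a refined limit $\mathfrak g^r_{d+1}$ on $X$. Let $P$ be the corresponding point of the scheme $G\to B$ given by Proposition \ref{lls}.

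We describe $G$ near $P$ over the divisor $\partial B$ of singular curves. On the elliptic component $(E',u',v')$, the sections of the series vanishing to order at least $d-a_i$ at $u'$ form a space of dimension $i+1$. Those vanishing to order at least $b_i$ at $v'$ form a space of dimension at least $r+1-i$. Hence for each $i$ some nonzero section does both. Taking $i\in I$ determines the line bundle, and in case (ii) it forces $a_r-a_0$ to kill $u'-v'$. The sections $s_i$, and so the series, are then determined as above. In particular $P$ is isolated in its fibre over $B$.

There are only finitely many supersingular elliptic curves, so the possible $(E',u',v')$ of $p$-rank zero depend on $2-|I|$ parameters. The component of genus $g$ with its series depends on at most $\chi$ parameters when it has $p$-rank zero. Thus, near $P$, the part of $\{\sigma=0\}\subseteq G$ over $\partial B$ has dimension at most $\chi'-1$.

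Let $W$ be a component of $\{\sigma=0\}$ through $P$. By Propositions \ref{purity} and \ref{lls} we have $\dim W\geq\chi'$. Hence $W$ does not lie over $\partial B$, and since $\partial B$ is a Cartier divisor, $\dim W=\chi'$. Quasi-finiteness over $B$ and exact vanishing at the marked point are open conditions. A general point of $W$ therefore shows that $(g+1,d+1,b)$ is good. \hfill $\Box$

\medskip
We turn to the initial curves. Fix a positive integer $m\equiv 1\pmod{r-1}$, put
\begin{equation}\label{par}
e=rm,\qquad \delta=(r+1)e,\qquad k=1+\Big\lfloor\frac{\delta-2}{r-2}\Big\rfloor,
\end{equation}
and fix an integer $n\geq 2\delta+2r$. Note that $k\geq e+m+1$. For a set $Z\subset Q$ of $\delta$ points, let $S=S_Z$ be the blow-up of $Q$ along $Z$, with exceptional divisor $D$, and put
$$H=\OO(r,e)(-D),\qquad M=\OO(n,k)(-2D).$$
The curves in $|M|$ have arithmetic genus and $H$-degree
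$$g_0=(n-1)(k-1)-\delta,\qquad d_0=en+rk-2\delta.$$

\begin{prop}\label{surface}
For general $Z$, the system $|H|$ is base point free of dimension $r$ and defines a map $\phi:S\to\PP^r$. Some curvilinear scheme of length $r+1$, supported at one point of $Q\setminus Z$, imposes independent conditions on $|H|$. Moreover, for every smooth curve $C\in|M|$:

{\rm (a)} $H^0(C,H|_C)=H^0(S,H)$, and the Petri map
$$H^0(C,H|_C)\otimes H^0(C,K_C-H|_C)\longrightarrow H^0(C,K_C)$$
is surjective;

{\rm (b)} the sheaf $N_C={\rm Coker}\{T_C\to\phi^*T_{\PP^r}|_C\}$ satisfies $H^1(C,N_C)=0$.
\end{prop}
{\sl Proof.} We first construct one subscheme $Z$ with suitable properties. Let $A=A_0(y)+tA_1(y)$ be a general $(r+1)\times r$ matrix of sections of $\OO(1,m)$. This bundle is globally generated, so $A$ drops rank on a finite scheme $Z$. The maximal minors give the Hilbert--Burch resolution
\begin{equation}\label{hb}
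0\longrightarrow\OO(-1,-m)^{\oplus r}\stackrel{A}{\longrightarrow}\OO^{\oplus(r+1)}\longrightarrow\II_Z(r,e)\longrightarrow 0.
\end{equation}
The bundle $\OO(-1,-m)$ has no cohomology. Hence $\II_Z(r,e)$ has no higher cohomology and is generated by its space of sections $V$, which has dimension $r+1$. The length of $Z$ is $(r+1)(e+1)-(r+1)=\delta$. Twisting (\ref{hb}), and using $H^1(\OO(n-r-3,k-e-m-2))=0$, we find that
\begin{equation}\label{mult}
V\otimes H^0\bigl(\OO(n-r-2,k-e-2)\bigr)\longrightarrow H^0\bigl(\II_Z(n-2,k-2)\bigr)
\end{equation}
is surjective.

Next we examine the map $\phi$ given by $V$ along the line $F=\{t=0\}$, which is disjoint from $Z$. The restriction $\phi|_F$ is given by the minors of $A_0$, and
$$\phi^*T_{\PP^r}|_F=\mathcal Hom\bigl(\OO_F(-m)^{\oplus r},\OO_F(e)\bigr).$$
Up to sign, the section $d\phi(\partial/\partial t)$ of this bundle is the composition of $A_1$ with $\OO_F^{\oplus(r+1)}\to\OO_F(e)$. Every section arises in this way from some $A_1$, because $H^1(F,\OO_F)=0$. This has two consequences. First, $A_0\mapsto\phi|_F$ is a smooth map, so $\phi|_F$ is a general map $\PP^1\to\PP^r$ of degree $e$. In particular its vanishing sequence at $y=0$ is $(0,1,\dots,r)$, which provides the required curvilinear scheme. Second, $d\phi(\partial/\partial t)$ induces a general section $s$ of the normal bundle $N_F$ of this rational curve.

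The normal bundle of a general rational curve of degree $e\geq r$ in $\PP^r$ is balanced, unless $p=2$ and $e\not\equiv1\pmod{r-1}$; this is the genus zero case of [LV, Theorem 1.4]. Our choice of $m$ gives $e\equiv 1\pmod{r-1}$, so $N_F\cong\OO(c)^{\oplus(r-1)}$ with $c=(\delta-2)/(r-1)$. For $0=j_0<\dots<j_{r-2}=c$, the section $(y^{j_0},\dots,y^{j_{r-2}})$ vanishes nowhere and has cokernel $\bigoplus_i\OO(c+j_i-j_{i-1})$. Spacing the $j_i$ as evenly as possible, we see that for general $s$ the cokernel
$$N_F/\langle s\rangle={\rm Coker}\{T_Q|_F\to\phi^*T_{\PP^r}|_F\}$$
is a balanced bundle of rank $r-2$ and degree $\delta-2$. By (\ref{par}) its summands have degree at least $k-1$.

In the Hilbert scheme of length $\delta$ subschemes of $Q$, consider the open set where $H^1(\II_Z(r,e))=0$. There the spaces in (\ref{mult}) form vector bundles, and the following conditions are open: generation of $\II_Z(r,e)$ by $V$, surjectivity of (\ref{mult}), disjointness from $F$, the existence of the curvilinear scheme, and balancedness of the above cokernel. The Hilbert scheme is irreducible, so all of them hold for a general set $Z$ of $\delta$ distinct points. Fix such a set. Then $H$ is generated by $H^0(S,H)=V$, and $H^1(S,H)=0$.

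Let $C\in|M|$ be smooth. The bundle $K_S+M-H$ is the pull-back of $\OO(n-r-2,k-e-2)$. By duality $H^0(S,H-M)=H^1(S,H-M)=0$, so $H^0(C,H|_C)=V$. Since $H^0(C,K_C)=H^0(\II_Z(n-2,k-2))$, part (a) follows from (\ref{mult}).

For (b), consider the exact sequence
$$0\longrightarrow T_S\longrightarrow\phi^*T_{\PP^r}\longrightarrow\NN\longrightarrow 0$$
defining $\NN$; the first map is injective because it is so along $F$. The Euler sequence gives $H^1(S,\phi^*T_{\PP^r})=0$. Also $H^2(S,T_S)=H^0(S,\Omega_S\otimes K_S)^\vee=0$, as one sees on the general line $t={\rm const}$. Hence $H^1(S,\NN)=0$.

A nonzero homomorphism $\NN\to K_S+M$, divided by the highest possible power of the equation of $F$, would give a nonzero map $\NN|_F\to\OO_F(k-2)$. There is no such map, so $H^2(S,\NN(-C))=0$ by duality. The image of $\NN(-C)$ in $\NN$ then has no $H^2$ either, and we conclude that $H^1(C,\NN|_C)=0$. Finally $-K_S\cdot C=2n+2k-2\delta>0$, so $H^1(C,N_{C/S})=0$. Part (b) now follows from the exact sequence $N_{C/S}\to N_C\to\NN|_C\to 0$. \hfill $\Box$

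\begin{prop}\label{initial}
The triple $(g_0,d_0,(0,1,\dots,r))$ is good.
\end{prop}
{\sl Proof.} We exhibit a degenerate member of $|M|$ with $\sigma=0$, and then show that it can be smoothed without raising $\sigma$.

Let $U\subset Q^\delta$ be a dense open set of configurations $Z$ which satisfy Proposition \ref{surface} and consist of points $z_i=(t_i,y_i)\in\mathbb A^2$ with distinct $t_i$. As $n\geq 2\delta$, Hermite interpolation shows that being singular at all the $z_i$ imposes $3\delta$ independent conditions on $\OO(n,k)$. So the pairs $(Z,C)$ with $C\in|M|$ form a projective bundle $B$ over $U$, and
$$\dim B=(n+1)(k+1)-1-\delta=2n+2k-1+g_0.$$
Every such $C$ has $h^0(\OO_C)=1$, because $H^1(S,-M)$ is dual to $H^1(\II_Z(n-2,k-2))=0$. By Proposition \ref{purity}, each component of $B^0=\{\sigma(C)=0\}$ has dimension at least $2n+2k-1$. We write $\Gamma\in|\OO(n,k)|$ for the image of $C$ in $Q$.

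Given $Z\in U$, let $P(t)$ be a general polynomial of degree $\delta+r$ with $P(t_i)=y_i$ for all $i$, and let $\Pi(t)=\prod_i(t-t_i)$. Regard
\begin{equation}\label{special}
\bigl(y-P(t)\bigr)\bigl(y-P(t)-\Pi(t)\bigr)
\end{equation}
as a section of $\OO(n,k)$. Its divisor consists of two graphs and multiples of the lines $t=\infty$ and $y=\infty$, and it has an ordinary node at each $z_i$. Its strict transform $C_*\in|M|$ is supported on smooth rational curves, any two of which meet exactly at the point $(\infty,\infty)$. Hence $\sigma(C_*)=0$.

Curvilinear schemes of length $r+1$ supported at one point form an irreducible variety, in which the jets of graphs $y=y(t)$ are dense. The $r$-jet of $P$ at any point different from the $t_i$ can be prescribed freely. Therefore, by Proposition \ref{surface}, $C_*$ has a smooth point at which $|H|$ has vanishing sequence $(0,1,\dots,r)$.

The pairs $(Z,C_*)$ form an irreducible family. Let $Y$ be a component of $B^0$ containing it. Both properties just noted are open. So on a dense open subset $Y'\subseteq Y$, the curve $\Gamma$ has nodes at the $z_i$, and $C$ has a smooth point with vanishing sequence $(0,1,\dots,r)$. A curve has only finitely many nodes, so $Y'\to|\OO(n,k)|$ is quasi-finite.

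\medskip
\noindent\textbf{Claim.} We have $\dim Y=2n+2k-1$, and the general curve $C$ in $Y$ is smooth.

\medskip
Write the geometric generic $\Gamma$ as $\sum_j\mu_j\Gamma_j$, with distinct integral curves $\Gamma_j\in|\OO(n_j,k_j)|$. Their normalizations have $p$-rank zero. By Proposition \ref{bound}, $\Gamma_j$ moves in a family of dimension at most $2n_j+2k_j-1$; this is also true if it is a boundary line. Thus
$$2n+2k-1\ \leq\ \dim Y\ \leq\ \sum_j(2n_j+2k_j-1).$$
It follows that $\Gamma$ is integral and $\dim Y=2n+2k-1$. Shrink $Y'$ so that all its curves are integral. Since $\sigma(C)=0$, every singular point of $\Gamma$ other than the $z_i$ is unibranch.

Suppose that all curves $C$ in $Y'$ are singular. They are smooth along $D$, so each $\Gamma$ has a singular point outside $Z$. Let $T$ be the constructible set of those translates of the curves $\Gamma$ under $PGL_2\times PGL_2$ in which such a point is placed at $(0,0)$. A two-dimensional set of automorphisms suffices to move $(0,0)$ to every point of $Q$, so $\dim T\geq 2n+2k-3$. For a curve in $T$, the single branch at $(0,0)$ meets each of the two boundary lines there with multiplicity at least two. Its normalization therefore has at most $2n+2k-3$ points over the boundary, and Proposition \ref{bound} gives $\dim T\leq 2n+2k-4$. This contradiction proves the Claim.

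\medskip
Let $(Z,C)$ be a general point of $Y$, and let $\ell$ be the series cut on $C$ by $|H|$. By Proposition \ref{surface}(a), the tangent space to $G^r_{d_0}(C)$ at $\ell$ is zero, so $\ell$ is isolated. The map $\phi|_C$ is generically unramified, and by Proposition \ref{surface}(b) its deformations, with $C$ allowed to vary, are unobstructed. The stack of nondegenerate maps to $\PP^r$ is a $PGL_{r+1}$-torsor over the base point free locus of $\GG^r_{g_0,d_0}$. Hence $\GG^r_{g_0,d_0}$ is smooth of dimension $3g_0-3+\rho(g_0,r,d_0)$ at $(C,\ell)$.

Near $(Z,C)$ we have a morphism $B\to\GG^r_{g_0,d_0}$. The preimage of the $p$-rank zero locus is $B^0$, which by the Claim has codimension $g_0$ at $(Z,C)$. For a morphism to a smooth target, taking preimages does not increase codimension. So every component of the $p$-rank zero locus through $(C,\ell)$ has codimension at least $g_0$. Marking a point of $C$ with vanishing sequence $(0,1,\dots,r)$ completes the proof. \hfill $\Box$

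\medskip
We can now combine Propositions \ref{step} and \ref{initial}.

\medskip
\noindent\textbf{Theorem 1} {\sl For every $r\geq 3$ there is a constant $c_r$, independent of $p$, such that if $g\geq 2$ and $-2g+c_r\sqrt g\leq\rho(g,r,d)\leq 0$, then there is a chain $V_0\subset\dots\subset V_g$ in which $V_f$ is an expected component of $\GG^{r,f}_{g,d}$ for each $f$.}

\medskip
\noindent{\sl Proof.} Say that a pair $(g,\rho)$ is {\sl attained} if $(g,d,(0,\dots,r))$ is good for some $d$ with $\rho(g,r,d)=\rho$. This forces $g\equiv\rho\pmod{r+1}$, and $d$ is determined by the pair.

Steps of type (i) in Proposition \ref{step} lead from a sequence $a$ to any strictly increasing $a'\geq a$: at each stage we raise the last entry with $a_i<a_i'$. Passing from $(0,\dots,r)$ to $(1,\dots,r+1)$ and removing the base point, we obtain
\begin{equation}\label{A}
(g,\rho)\mbox{ attained}\ \Longrightarrow\ (g+r+1,\rho)\mbox{ attained}.
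\end{equation}
Now choose $q\in\{r+1,r+2\}$ prime to $p$, and consider
$$(0,\dots,r)\to(0,2,3,\dots,r,q)\to(1,2,\dots,r,q+1)\to(3,\dots,r+3).$$
The middle arrow is one step of type (ii), and the other two consist of steps of type (i). There are $3r+2$ steps in all, so after removing the base points
\begin{equation}\label{B}
(g,\rho)\mbox{ attained}\ \Longrightarrow\ (g+3r+2,\rho-1)\mbox{ attained}.
\end{equation}
The series $|(r+1)x|$ on a supersingular elliptic curve shows that $(1,r+1,(0,\dots,r-1,r+1))$ is good. After $r$ steps of type (i) we find that $(r+1,0)$ is attained.

We claim that for every integer $R\geq 0$ there is an attained pair $(g_1,-R)$ with
\begin{equation}\label{est}
g_1\leq R/2+\gamma(\sqrt R+1),
\end{equation}
where $\gamma$, like all implied constants below, depends only on $r$. For bounded $R$ this follows by applying (\ref{B}) to $(r+1,0)$. For large $R$ we use the notation (\ref{par}) and put $\theta=r(k-1)-\delta$. A direct computation gives
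$$\rho_0:=\rho(g_0,r,d_0)=-(n-r-2)\theta,\qquad 0<2k-r-1\leq\theta\leq 2k-4,$$
and therefore
\begin{equation}\label{loss}
2g_0+\rho_0\leq 2(r+1)(k-1)+(r-1)(n-r-2).
\end{equation}
Each of $\delta$, $k$, $\theta$ lies between two positive constant multiples of $m$. Take the largest $m\equiv 1\pmod{r-1}$ for which $(2\delta+2r)\theta\leq R$, and set $n=r+2+\lfloor R/\theta\rfloor$. Then $n\geq 2\delta+2r$, and $m$ lies between two positive constant multiples of $\sqrt R$. Hence $n$, $k$, $\theta$ are $O(\sqrt R)$, and $0\leq R+\rho_0<\theta$. By Proposition \ref{initial} the pair $(g_0,\rho_0)$ is attained, and (\ref{loss}) gives $g_0\leq R/2+O(\sqrt R)$. Applying (\ref{B}) exactly $R+\rho_0$ times proves (\ref{est}).

Put $c_r=5\gamma$. Let $g,d$ be as in the statement, and write $\rho=\rho(g,r,d)=-R$. Then (\ref{est}) gives
$$g_1\leq g-\tfrac52\gamma\sqrt g+\gamma(\sqrt{2g}+1)\leq g.$$
Since $g_1\equiv\rho\equiv g\pmod{r+1}$, the pair $(g,\rho)$ is attained by (\ref{A}). Forgetting the marked point, we get a point $P\in\GG^{r,0}_{g,d}$ at which $\pi$ is quasi-finite and $\GG^{r,0}_{g,d}$ has dimension at most $2g-3+\rho$. By Proposition \ref{purity}, every irreducible closed substack $W\subseteq\GG^r_{g,d}$ through $P$ with generic $p$-rank $f$ satisfies
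\begin{equation}\label{upper}
\dim W\leq 2g-3+f+\rho.
\end{equation}

Let $V_g$ be a component of $\GG^r_{g,d}$ through $P$. Its dimension is at least $3g-3+\rho$, so by (\ref{upper}) equality holds and its generic $p$-rank is $g$. Suppose we have found $V_f\ni P$, of dimension $2g-3+f+\rho$ and generic $p$-rank $f>0$. By Proposition \ref{purity} it contains an irreducible divisor $V_{f-1}\ni P$ of smaller generic $p$-rank, and by (\ref{upper}) this $p$-rank is $f-1$. Again by (\ref{upper}), each $V_f$ is a component of $\GG^{r,f}_{g,d}$. Finally $\dim\pi(V_f)=\dim V_f$, because $P\in V_f$. \hfill $\Box$

\medskip
\noindent\textbf{Remark.} Two questions remain open. The error term in Theorem 1 comes from the $2n+2k-1$ parameters of the family $Y$, so this construction cannot reduce it below the order of $\sqrt g$; can it be replaced by a constant? Also, for a single $p$-rank $f$ the parameter count allows $\rho$ to go down to $-2g-f+3$. Theorem 1 is thus asymptotically sharp when $f=o(g)$, but it does not cover the whole of this range when $f$ is comparable to $g$.

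\end{document}
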